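\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Singularity of random symmetric matrices]{A first moment proof of the
exponential singularity bound for random symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campos, Jenssen, Michelen and Sahasrabudhe proved that a uniformly random symmetric
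$n\times n$ sign matrix is singular with probability at most $e^{-cn}$. We give a short,
elementary and self-contained proof, by showing that the kernel of the matrix modulo an
exponentially large prime has expected size at most $2+o(1)$.
\end{abstract}

\maketitle

\section{Introduction}

How often is an $n\times n$ matrix of random signs singular? When all $n^2$ entries are
independent, the study of this question begins with Koml\'os~\cite{Komlos}, who showed that
the probability tends to zero. Kahn, Koml\'os and Szemer\'edi~\cite{KKS} proved that it
decays exponentially, by exchanging rows of the matrix for ``lazier'' random vectors, and
their method was refined by Tao and Vu~\cite{TV} and by Bourgain, Vu and Wood~\cite{BVW}.
The correct rate $(1/2+o(1))^n$ was found by Tikhomirov~\cite{Tikhomirov}, and a recent
preprint of Hu, Song and Wu~\cite{HSW} gives the exact asymptotics.

In a symmetric matrix one cannot exchange a row without disturbing all the others, and
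this model has proved harder. Costello, Tao and Vu~\cite{CTV} were the first to show that
its singularity probability tends to zero. Nguyen~\cite{Nguyen} obtained super-polynomial
decay and Vershynin~\cite{Vershynin} obtained the bound $\exp(-n^c)$, after which a series
of papers~\cite{FJ,CMMM,JSS,CJMS0} reached $\exp(-c\sqrt{n\log n})$. In 2021, Campos,
Jenssen, Michelen and Sahasrabudhe~\cite{CJMS} proved the following theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every $n\geq 1$, a uniformly random
symmetric matrix $A\in\{-1,1\}^{n\times n}$ satisfies
\[ \PP(\det A=0)\leq e^{-cn}. \]
\end{theorem}

Their proof constructs efficient nets on the sphere by means of an inverse
Littlewood--Offord theorem for conditioned random walks. We know of two other routes to
Theorem~\ref{thm:main}, both recent. A preprint of OpenAI~\cite{OpenAI} obtains the sharp
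rate $(1/2+o(1))^n$, through a long argument involving discriminant groups and the reverse
Minkowski theorem. Liang, Yu and Yu~\cite{LYY} give a much shorter proof, which also covers
very general entry distributions. They deduce the theorem from Polavarapu's corank bound for
matrices with independent entries~\cite{Polavarapu}, which in turn relies on a theorem of
Hunter, Kwan and Sauermann~\cite{HKS}. The deduction passes through principal submatrices
and weighted sums over column spaces, treats corank one, two and at least three separately,
and uses the decoupling inequality of~\cite{CTV}.

Here we prove Theorem~\ref{thm:main} from scratch, by estimating a single expectation.
Write $\ker_p A$ for the kernel of $A$ over the field $\F_p$.

\begin{theorem}\label{thm:kernel}
There is an absolute constant $\delta>0$ such that, if $n$ is sufficiently large and $p$ is
a prime with $n\leq p\leq e^{\delta n}$, then
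\[ \E\,|\ker_p A|\leq 2+3n/p. \]
\end{theorem}

If $A$ is singular then $|\ker_pA|\geq p$, so Theorem~\ref{thm:main} follows by Markov's
inequality. The argument needs no nets, no inverse theorem, no decoupling and no reduction
to corank one, and it quotes no theorem about random matrices.

The plan of bounding $\E|\ker_pA|$ is due to Ferber~\cite{Ferber}, who carried it out for
primes of polynomial size. For fixed $p$, such moments appear in the work of
Wood~\cite{Wood}, and Ferber, Jain, Sah and Sawhney~\cite{FJSS} have studied the rank of $A$
over $\F_p$ for $p\leq\exp(cn^{1/4})$. Our contribution is a way of reaching exponentially
large $p$.

\subsection{Relative anti-concentration modulo $p$}

Let $X$ be a random vector with independent entries in $\{-1,0,1\}$, and let $Y$ be a lazier
one, whose entries are more likely to vanish. The method of~\cite{KKS} rests on the fact
that $Y$ is noticeably more likely than $X$ to lie in a given hyperplane. This is proved,
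following Hal\'asz~\cite{Halasz}, by showing that level sets of the Fourier transform grow
under addition. Hunter, Kwan, Sauermann and Sawhney~\cite{HKSS} discovered that for a
subspace of $\Q^m$ of large codimension $k$ the advantage is exponential in $k$. They obtain
the necessary growth from compressions and the Brunn--Minkowski inequality.

We need such an inequality over $\F_p$, where it is false without further hypotheses, since
both probabilities may be very close to $p^{-k}$. Lemma~\ref{lem:lazy} shows that it does
hold once the probability for $X$ is at least $\max\{\frac54p^{-k},p^{-4}\}$. We keep the
level set framework of~\cite{KKS,TV,HKSS}, including the use in~\cite{HKSS} of $k$ pivot
coordinates to avoid wrap-around. In place of Brunn--Minkowski we use a short induction on
binary digits (Lemma~\ref{lem:dilates}). The splitting into residue classes on which it is
based is a standard device for sums of dilates; see Bukh~\cite{Bukh} and Balog and
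Shakan~\cite{BS}.

\subsection{Outline of the proof}

Suppose for the moment that $n$ is even. An idea from~\cite{CJMS} is to compare the Fourier
transform of $A$ with that of
\[ M=\begin{bmatrix}0&H^T\\ H&0\end{bmatrix}, \]
where $H$ has independent lazy entries. As in~\cite{LYY}, we take $H$ to be square and
exploit the fact that $H$ and $H^T$ have equal rank. Over $\F_p$ this gives at once
\[ \E|\ker_pA|\leq\E|\ker_pM|=\E|\ker_pH|^2, \]
and the symmetry has disappeared. This bound just fails to be useful, since the right-hand
side is about $p$ even when $H$ is uniform over $\F_p$.

The excess has a simple source. Fourier inversion writes $\E|\ker_pA|$ as a sum over the
matrices $xy^T+yx^T$, where $x,y\in\F_p^n$, and the excess comes from those whose
off-diagonal block is zero. These ``degenerate'' terms can be listed explicitly. If we
estimate them using the diagonal entries of $A$, then they contribute only $2+o(1)$.

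For the other terms we do use $H$. They can be arranged as a sum over subspaces $K$ of
dimension at most two, which measures how far $\PP(K\subseteq\ker_pH)$ exceeds its value for
a uniform matrix. Call $K$ ``structured'' if a row of $H$ is at least $5/4$ times as likely
as a uniform vector to be orthogonal to $K$. The unstructured subspaces contribute $o(1)$ by
direct averaging. The structured ones contribute at most
$\E\big[|\ker_pH|^2\,\one(\ker_pH\text{ is structured})\big]$, and we show that this is
$o(1)$ by exchanging rows of $H$ as in~\cite{KKS}.

\subsection{Layout of the paper}

Section~\ref{sec:defs} fixes notation. The comparison inequality is proved in
Section~\ref{sec:lazy} and applied to $H$ in Section~\ref{sec:H}; from each of these
sections we later use only its opening lemma. The symmetric matrix returns in
Section~\ref{sec:proof}, where we prove both theorems.

\section{Basic definitions}\label{sec:defs}

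Throughout, $p\geq7$ is a prime and $e_p(x):=e^{2\pi ix/p}$. Kernels, spans and dimensions
are taken over $\F_p$, and $K^\perp$ denotes the orthogonal complement of a subspace
$K\subseteq\F_p^m$ with respect to $\la x,w\ra=\sum_ix_iw_i$. For $x\in\F_p$, we write $|x|$
for the absolute value of its integer representative in $(-p/2,p/2)$.

A random vector in $\F_p^m$ is \emph{$\mu$-lazy} if its coordinates are independent and take
the values $-1,0,1$ with probabilities $\mu/2,1-\mu,\mu/2$. Let $X$ be $1/4$-lazy and let
$Y$ be $\nu$-lazy, where $\nu:=2^{-8}$. Setting
\[ f(x):=1-\tfrac12\sin^2(\pi x/p)=\tfrac34+\tfrac14\cos(2\pi x/p), \]
we can write their Fourier transforms as
\[ \vp(w):=\E\,e_p(\la X,w\ra)=\prod_{i=1}^mf(w_i),\qquad
   \vp'(w):=\E\,e_p(\la Y,w\ra)=\prod_{i=1}^m\big(1-2\nu\sin^2(\pi w_i/p)\big). \]
For a subspace $K\subseteq\F_p^m$, define
\[ \rho(K):=\PP(X\in K^\perp)\qquad\text{and}\qquad\s(K):=\sum_{w\in K}\vp(w), \]
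and define $\rho'(K)$ and $\s'(K)$ in the same way from $Y$ and $\vp'$. Orthogonality of
characters gives
\begin{equation}\label{eq:inversion}
\s(K)=|K|\,\rho(K)\qquad\text{and}\qquad\s'(K)=|K|\,\rho'(K).
\end{equation}
Since $\vp(0)=1$ and $0\leq\vp\leq\vp'$, we always have $1\leq\s(K)\leq\s'(K)$.

We call $K$ \emph{structured} if $\s(K)\geq5/4$. The zero subspace is not structured, and
any subspace containing a structured subspace is itself structured.

\subsection{The choice of parameters}\label{sec:constants}

The following conventions apply in Sections~\ref{sec:H} and~\ref{sec:proof} only. Let
$\lambda\in(0,1)$ be the absolute constant of Lemma~\ref{lem:lazy} below, and set
\[ m:=\lfloor n/2\rfloor,\qquad\ell:=n-m\in\{m,m+1\},\qquad t:=\lfloor(1-\eps)m\rfloor. \]
Here $\eps\in(0,1/2)$ is a constant, chosen so small that for all large $n$,
\begin{equation}\label{eq:eps}
2\binom{\ell}{t}\leq\lambda^{-t/2}.
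\end{equation}
This is possible because $\binom{\ell}{t}=2^{(h(\eps)+o(1))m}$, and the binary entropy
$h(\eps)$ tends to $0$ with $\eps$. With $\eps$ fixed, the three quantities on the left
of~\eqref{eq:delta} decay exponentially in $n$. We may therefore fix $\delta>0$ so that, for
all large $n$ and all $p\leq e^{\delta n}$,
\begin{equation}\label{eq:delta}
\max\big\{\lambda^{t/2},\ (1-\nu)^{m-t},\ (15/16)^m\big\}\leq p^{-7}.
\end{equation}
Unless stated otherwise, we assume that $n$ is large and that $n\leq p\leq e^{\delta n}$.

\section{Relative anti-concentration: the advantage of a lazier vector}\label{sec:lazy}

The goal of this section is the following inequality.

\begin{lemma}\label{lem:lazy}
There is an absolute constant $\lambda\in(0,1)$ with the following property. If
$K\subseteq\F_p^m$ is a structured subspace of dimension $k$ and $\rho(K)\geq p^{-4}$, then
\[ \rho(K)\leq\lambda^k\rho'(K). \]
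\end{lemma}

\subsection{Two estimates for sums of dilates}

For a subset $S$ of an abelian group, write $2\cdot S:=\{2y:y\in S\}$, so that
$S+2\cdot S=\{x+2y:x,y\in S\}$.

\begin{fact}\label{fact:ordered}
If $S\subseteq\Z^k$ is finite and non-empty, then $|S+2\cdot S|\geq2|S|-1$.
\end{fact}

\begin{proof}
In the lexicographic order, the largest element of $\min S+2\cdot S$ is the smallest element
of $S+2\max S$. These two sets of size $|S|$ thus share exactly one point.
\end{proof}

A subset of a high-dimensional box grows much more, unless it is very sparse.

\begin{lemma}\label{lem:dilates}
Let $G$ be a finite abelian group of odd order, let $j,s\geq0$ be integers and let $D\geq1$.
Every set $S\subseteq\{0,1,\ldots,2^s-1\}^j\times G\subseteq\Z^j\times G$ satisfies
\[ |S|\leq D^{-1}|S+2\cdot S|+D^s|G|. \]
\end{lemma}

\begin{proof}
We use induction on $s$. If $s=0$ then $|S|\leq|G|$. For $s\geq1$, split $S$ into non-empty
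classes $S_1,\ldots,S_r$ according to the residues modulo $2$ of the $j$ integer
coordinates. Adding an element of $2\cdot S$ preserves these residues, so the sets
$S_i+2\cdot S$ are pairwise disjoint. Each has size at least $|2\cdot S|=|S|$, as $|G|$ is
odd. If $r\geq D$, it follows that $|S+2\cdot S|\geq D|S|$ and we are done.

Suppose that $r<D$. Replace each integer coordinate $x$ of each point of $S_i$ by
$\lfloor x/2\rfloor$. This moves $S_i$ into $\{0,\ldots,2^{s-1}-1\}^j\times G$, and it
changes neither $|S_i|$ nor $|S_i+2\cdot S_i|$, because the residues are constant on $S_i$.
By induction and disjointness,
\[ |S|\leq\sum_{i=1}^r\big(D^{-1}|S_i+2\cdot S_i|+D^{s-1}|G|\big)
      \leq D^{-1}|S+2\cdot S|+D^s|G|. \qedhere \]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lazy}}

We apply these estimates to level sets, after restricting a random set of coordinates so
that they do not wrap around modulo $p$.

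\begin{proof}[Proof of Lemma~\ref{lem:lazy}]
Write $\s=\s(K)$ and $\s'=\s'(K)$. By~\eqref{eq:inversion}, we must show that
$\s\leq\lambda^k\s'$. After permuting coordinates, we may assume that projection onto the
first $k$ coordinates is an isomorphism from $K$ to $\F_p^k$.

For $w\in\F_p^m$ and $u\geq0$, define
\[ N(w):=\Big(\sum_{i=1}^m\sin^2(\pi w_i/p)\Big)^{1/2}\qquad\text{and}\qquad
   T(u):=\{w\in K:N(w)^2\leq4u\}. \]
Since $|\sin(a+b)|\leq|\sin a|+|\sin b|$, we have $N(w+w')\leq N(w)+N(w')$, and hence
\begin{equation}\label{eq:triangle}
T(u)+2\cdot T(u)\subseteq T(9u).
\end{equation}
From $e^{-2x}\leq1-x\leq e^{-x}$, valid for $0\leq x\leq1/2$, we get
$\vp(w)\leq e^{-N(w)^2/2}$ and $\vp'(w)\geq e^{-N(w)^2/64}$. In particular,
\begin{equation}\label{eq:upper}
\int_0^\infty|T(9u)|\,e^{-u}\,du=\sum_{w\in K}e^{-N(w)^2/36}\leq\s'.
\end{equation}

Let $J$ be a random subset of $[k]=\{1,\ldots,k\}$ which contains each element independently
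with probability $\beta:=1-e^{-1/16}$, and put
\[ T_J(u):=\{w\in T(u):|w_i|<p/6\text{ for all }i\in J\}. \]
If exactly $b$ indices $i\in[k]$ satisfy $|w_i|\geq p/6$, then $N(w)^2\geq b/4$, and so $J$
avoids all of them with probability $e^{-b/16}\geq e^{-N(w)^2/4}$. Therefore
\begin{equation}\label{eq:lower}
\s\leq\sum_{w\in K}e^{-N(w)^2/4}\,\PP_J\big(|w_i|<p/6\text{ for all }i\in J\big)
 =\E_J\int_0^\infty|T_J(u)|\,e^{-u}\,du.
\end{equation}
It remains to compare the integrands in~\eqref{eq:upper} and~\eqref{eq:lower}.

\begin{claim}\label{claim:growth}
For all $u\geq0$ and $J\subseteq[k]$ we have
\[ |T_J(u)|\leq2^{5-|J|}|T(9u)|+p^{k-5}\qquad\text{and}\qquad
   |T_{[k]}(u)|\leq\tfrac12\big(|T(9u)|+1\big). \]
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:growth}]
Let $j=|J|$ and $G=\F_p^{[k]\setminus J}$, and identify $K$ with $\F_p^J\times G$. Lift
$T_J(u)$ to a set $S\subseteq\Z^J\times G$ by taking representatives in $(-p/6,p/6)$. The
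integer coordinates of the points of $S+2\cdot S$ lie in $(-p/2,p/2)$, so reduction modulo
$p$ is injective on this set. Thus~\eqref{eq:triangle} gives
\[ |S+2\cdot S|\leq|T(9u)|. \]
When $J=[k]$ we have $0\in S\subseteq\Z^k$, so the second inequality follows from
Fact~\ref{fact:ordered}.

The first inequality is trivial for $j\leq5$, as $T_J(u)\subseteq T(9u)$. For $j>5$, let
$s=\lfloor\log_2p\rfloor$. The interval $(-p/6,p/6)$ contains at most
$p/3+1\leq p/2\leq2^s$ integers, so Lemma~\ref{lem:dilates} applies to a translate of $S$.
Taking $D=2^{j-5}$ proves the claim, since $D^s|G|\leq p^{j-5}p^{k-j}=p^{k-5}$.
\end{proof}

Insert the first inequality of the claim into~\eqref{eq:lower}. Using~\eqref{eq:upper} and
$\E\,2^{-|J|}=(1-\beta/2)^k$, we obtain $\s\leq32(1-\beta/2)^k\s'+p^{k-5}$. By hypothesis
$\s=p^k\rho(K)\geq p^{k-4}$, so the last term is at most $\s/2$, and
\begin{equation}\label{eq:large-k}
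\s\leq64(1-\beta/2)^k\s'.
\end{equation}
Alternatively, use the second inequality of the claim when $J=[k]$, which has probability
$\beta^k$, and use $|T_J(u)|\leq|T(9u)|$ otherwise. Since $\s'\geq\s\geq5/4$, this gives
\begin{equation}\label{eq:small-k}
\s\leq(1-\beta^k)\s'+\beta^k\,\frac{\s'+1}{2}\leq\big(1-\beta^k/10\big)\s'.
\end{equation}
Choose an absolute constant $k_0$ such that $64(1-\beta/2)^k\leq(1-\beta/4)^k$ for all
$k>k_0$. Applying~\eqref{eq:large-k} for $k>k_0$ and~\eqref{eq:small-k} for $k\leq k_0$, we
obtain the lemma with
$\lambda:=\max\{1-\beta/4,\,(1-\beta^{k_0}/10)^{1/k_0}\}$.
\end{proof}

\section{Matrices with independent entries: structured kernels are rare}\label{sec:H}

We now adopt the parameters of Section~\ref{sec:constants}. Let $H$ be the $\ell\times m$
matrix over $\F_p$ whose rows $X_1,\ldots,X_\ell$ are independent copies of $X$.

\begin{lemma}\label{lem:H}
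We have
\[ \E\big[\,|\ker H|^2\,\one(\ker H\text{ is structured})\big]\leq4\ell/p^2. \]
\end{lemma}

The proof is the row exchange argument of Kahn, Koml\'os and Szemer\'edi~\cite{KKS}, in the
form used in~\cite{TV,HKSS}, with Lemma~\ref{lem:lazy} as its input. It uses a well-known
observation of Odlyzko~\cite{Odlyzko}.

\begin{fact}\label{fact:odlyzko}
Every subspace $W\subseteq\F_p^m$ satisfies $\PP(Y\in W)\leq(1-\nu)^{m-\dim W}$.
\end{fact}

\begin{proof}
There is a set of $\dim W$ coordinates which, on $W$, determine all the others. Reveal these
coordinates of $Y$. Each remaining coordinate then takes its required value with probability
at most $1-\nu$, independently of the rest.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:H}]
It is enough to show that, for each $1\leq k\leq m$,
\begin{equation}\label{eq:dim-k}
\PP(\ker H\text{ is structured and has dimension }k)\leq2\ell^kp^{-4k},
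\end{equation}
since the expectation is then at most $\sum_{k\geq1}2(\ell/p^2)^k\leq4\ell/p^2$. We split
the event in~\eqref{eq:dim-k} according to the size of $\rho(\ker H)$.

\medskip
\noindent\emph{Step 1: Kernels with $\rho<p^{-4}$.}
If $\dim\ker H=k$, then $H$ has rank $m-k\leq\ell-k$, so some $k$ rows can be deleted without
changing the kernel. Fix a set of $k$ rows, reveal the other rows, and let $K$ be the kernel
of the revealed matrix. The $k$ hidden rows all lie in $K^\perp$ with probability
$\rho(K)^k$. A union bound over the set of rows gives
\begin{equation}\label{eq:thin}
\PP\big(\dim\ker H=k\text{ and }\rho(\ker H)<p^{-4}\big)\leq\ell^kp^{-4k}.
\end{equation}

\medskip
\noindent\emph{Step 2: Structured kernels with $\rho\geq p^{-4}$.}
Let $\mathcal K$ be the family of structured $k$-dimensional subspaces $K\subseteq\F_p^m$
with $\rho(K)\geq p^{-4}$. Let $Y_1,\ldots,Y_t$ be independent copies of $Y$, independent of
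$H$. For $R\subseteq[\ell]$ with $|R|=t$, let $H_R$ be the matrix obtained from $H$ by
replacing the rows indexed by $R$ with $Y_1,\ldots,Y_t$.

Fix $K\in\mathcal K$, and let $\mathcal E_K$ be the event that $Y_1,\ldots,Y_t$ are linearly
independent and lie in $K^\perp$. Given $Y_1,\ldots,Y_{i-1}$, Fact~\ref{fact:odlyzko} shows
that $Y_i$ lies in $K^\perp$ but outside their span with probability at least
\[ \rho'(K)-(1-\nu)^{m-t}\geq(1-1/p)\rho'(K), \]
where we used~\eqref{eq:delta} and $\rho'(K)\geq\rho(K)\geq p^{-4}$. As
$t\leq n/2\leq p/2$, it follows that $\PP(\mathcal E_K)\geq\rho'(K)^t/2$.

Suppose that $\ker H=K$ and that $\mathcal E_K$ holds. The rows of $H$ span $K^\perp$, so by
the Steinitz exchange lemma there is a set $R$ for which the rows of $H_R$ also span
$K^\perp$. For this $R$ we have $\ker H_R=K$, and $X_i\in K^\perp$ for all $i\in R$. For each
fixed $R$ the rows $(X_i)_{i\in R}$ are independent of $H_R$, and so
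\[ \PP(\ker H=K)\cdot\frac{\rho'(K)^t}{2}\leq\sum_{|R|=t}\PP(\ker H_R=K)\,\rho(K)^t. \]
By Lemma~\ref{lem:lazy}, this implies that
$\PP(\ker H=K)\leq2\lambda^{kt}\sum_R\PP(\ker H_R=K)$. We sum over $K\in\mathcal K$, noting
that for each $R$ the events $\{\ker H_R=K\}$ are disjoint. By~\eqref{eq:eps}
and~\eqref{eq:delta},
\begin{equation}\label{eq:thick}
\PP(\ker H\in\mathcal K)\leq2\binom{\ell}{t}\lambda^{kt}\leq\lambda^{kt/2}\leq p^{-7k}.
\end{equation}
Adding~\eqref{eq:thin} and~\eqref{eq:thick} gives~\eqref{eq:dim-k}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:kernel}}\label{sec:proof}

We start from the identity $\one(Ax=0)=p^{-n}\sum_{y\in\F_p^n}e_p(y^TAx)$. The entries of
$A$ on and above the diagonal are independent signs, so
\[ \E|\ker_pA|=p^{-n}\sum_{x,y\in\F_p^n}\ \prod_{i=1}^n\cos\Big(\frac{2\pi x_iy_i}{p}\Big)
   \prod_{i<j}\cos\Big(\frac{2\pi(x_iy_j+x_jy_i)}{p}\Big). \]
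The inequality $|\cos\theta|\leq(1+\cos^2\theta)/2$ shows that $|\cos(2\pi z/p)|\leq f(2z)$
for all $z\in\F_p$. Applying this to every factor, and then renaming $2y$ as $y$, we get
\[ \E|\ker_pA|\leq p^{-n}\sum_{x,y\in\F_p^n}\ \prod_{i=1}^nf(x_iy_i)
   \prod_{i<j}f(x_iy_j+x_jy_i). \]
Call the pair $(x,y)$ \emph{degenerate} if $x_iy_j+x_jy_i=0$ whenever $i\leq m<j$, and let
$\mathcal D$ be the set of degenerate pairs. Since $0\leq f\leq1$, we may discard whichever
factors we like from each term. Hence
\begin{equation}\label{eq:split}
\E|\ker_pA|\leq Z_0+Z_1,
\end{equation}
where
\[ Z_0:=p^{-n}\sum_{(x,y)\in\mathcal D}\ \prod_{i=1}^nf(x_iy_i)\qquad\text{and}\qquad
   Z_1:=p^{-n}\sum_{(x,y)\notin\mathcal D}\ \prod_{i\leq m<j}f(x_iy_j+x_jy_i). \]

\subsection{Degenerate pairs}

These pairs supply the main term in Theorem~\ref{thm:kernel}.

\begin{lemma}\label{lem:degenerate}
We have $Z_0\leq2+2p(4/5)^m$.
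\end{lemma}

\begin{proof}
For a subspace $L\subseteq\F_p^2$, put
\[ L^*:=\{(a',b')\in\F_p^2:ab'+a'b=0\text{ for all }(a,b)\in L\}\qquad\text{and}\qquad
   g(L):=\sum_{(a,b)\in L}f(ab). \]
If $(x,y)$ is degenerate and $L$ is the span of the points $(x_i,y_i)$ with $i\leq m$, then
$(x_j,y_j)\in L^*$ for all $j>m$. Consequently
\[ Z_0\leq\sum_Lp^{-n}g(L)^mg(L^*)^\ell. \]
To evaluate $g$ we use $f(z)=\frac34+\frac14\operatorname{Re}e_p(z)$ together with the Gauss
sum identity
\[ \Big|\sum_{a\in\F_p}e_p(\tau a^2)\Big|^2
   =\sum_{a,b\in\F_p}e_p\big(\tau(a-b)(a+b)\big)=\sum_{a,b\in\F_p}e_p(ab)=p
   \qquad(\tau\neq0). \]
There are three kinds of subspace.
\begin{itemize}
\item If $L$ is one of the two coordinate axes, then $L^*=L$ and $g(L)=p$. Each axis
contributes exactly $1$.
\item If $L=\{(a,\tau a):a\in\F_p\}$ with $\tau\neq0$, then $L^*$ is the line of slope
$-\tau$. Both $g(L)$ and $g(L^*)$ are at most $\frac34p+\frac14\sqrt p\leq\frac45p$, as $p$
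is large. These lines contribute at most $(p-1)(4/5)^n$ in total.
\item The subspaces $\{0\}$ and $\F_p^2$ are exchanged by $L\mapsto L^*$. We have
$g(\{0\})=1$ and $g(\F_p^2)=\frac34p^2+\frac14p\leq\frac45p^2$. Since $2\ell\leq n+1$ and
$2m\leq n$, together they contribute at most $(p+1)(4/5)^m$.
\end{itemize}
Adding these contributions proves the lemma.
\end{proof}

\subsection{Non-degenerate pairs}

This is where the matrix $H$ enters.

\begin{lemma}\label{lem:nondegenerate}
We have $Z_1\leq4\ell/p+2\ell p^5(15/16)^m$.
\end{lemma}

\begin{proof}
Fix $a=(x_1,\ldots,x_m)$ and $b=(y_1,\ldots,y_m)$, and let $K=K_{a,b}\subseteq\F_p^m$ be
their span. For $j>m$, set $w^{(j)}:=y_ja+x_jb$. The product in the definition of $Z_1$
equals $\prod_{j>m}\vp(w^{(j)})$, and $(x,y)$ is degenerate exactly when every $w^{(j)}$ is
zero. As $(x_j,y_j)$ runs over $\F_p^2$, the vector $w^{(j)}$ takes each value in $K$ exactly
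$p^2/|K|$ times. Summing first over the last $\ell$ coordinates of $x$ and $y$, we find that
\begin{equation}\label{eq:Z1}
Z_1=p^{2\ell-n}\sum_{a,b\in\F_p^m}\frac{\s(K_{a,b})^\ell-1}{|K_{a,b}|^\ell}.
\end{equation}
Here $p^{2\ell-n}\leq p$. We split the sum over $(a,b)$ into two parts.

\medskip
\noindent\emph{Step 1: Structured spans.}
By~\eqref{eq:inversion}, the term indexed by $(a,b)$ is at most
$\rho(K_{a,b})^\ell=\PP(a,b\in\ker H)$. If $K_{a,b}$ is structured and $a,b\in\ker H$, then
$\ker H$ is structured as well. By Lemma~\ref{lem:H}, these terms sum to at most
\[ \E\big[\,|\ker H|^2\,\one(\ker H\text{ is structured})\big]\leq4\ell/p^2. \]

\medskip
\noindent\emph{Step 2: Unstructured spans.}
If $1\leq\s(K)<5/4$ then, since $\ell-1\leq m$,
\[ \s(K)^\ell-1\leq\ell(5/4)^m\big(\s(K)-1\big)
   =\ell(5/4)^m\sum_{w\in K\setminus\{0\}}\vp(w). \]
A given non-zero $w\in\F_p^m$ lies in one subspace of dimension one, which is spanned by at
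most $p^2$ pairs $(a,b)$. It lies in at most $p^m$ subspaces of dimension two, each spanned
by at most $p^4$ pairs. Thus
\[ \sum_{a,b\,:\,w\in K_{a,b}}|K_{a,b}|^{-\ell}\leq p^{2-\ell}+p^{m+4-2\ell}\leq2p^{4-m}. \]
Finally, $p^{-m}\sum_{w\in\F_p^m}\vp(w)=\PP(X=0)=(3/4)^m$ by~\eqref{eq:inversion}. The terms
with unstructured span therefore sum to at most
\[ \ell(5/4)^m\cdot2p^4\cdot(3/4)^m=2\ell p^4(15/16)^m. \]
Substituting both estimates into~\eqref{eq:Z1} proves the lemma.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Take $\delta$ as in Section~\ref{sec:constants}. Combining~\eqref{eq:split} with
Lemmas~\ref{lem:degenerate} and~\ref{lem:nondegenerate}, and using
$(4/5)^m\leq(15/16)^m\leq p^{-7}$ from~\eqref{eq:delta}, we obtain
\[ \E|\ker_pA|\leq2+\frac{2}{p^6}+\frac{4\ell}{p}+\frac{2\ell}{p^2}
   \leq2+\frac{4\ell+3}{p}\leq2+\frac{3n}{p}. \qedhere \]
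\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $n$ is large. By Bertrand's postulate there is a prime $p$ with
$n\leq e^{\delta n}/2\leq p\leq e^{\delta n}$. If $\det A=0$, then $A$ is singular modulo
$p$, so $\ker_pA$ contains at least $p-1$ non-zero vectors. Markov's inequality and
Theorem~\ref{thm:kernel} give
\[ \PP(\det A=0)\leq\frac{\E|\ker_pA|-1}{p-1}\leq\frac{4}{p-1}\leq e^{-\delta n/2}. \]

For every $n\geq1$ we also have $\PP(\det A=0)<1$. Indeed, the symmetric matrix with
diagonal $(1,-1,\ldots,-1)$ and all other entries equal to $1$ has determinant $(-2)^{n-1}$,
as one sees by subtracting the first row from the others. The finitely many remaining values
of $n$ are therefore covered by taking $c\in(0,\delta/2]$ small enough.
\end{proof}

\end{document}
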